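\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Lmu}{\textnormal{\L}\mu}
\newcommand{\qL}{\textnormal{qL}\mu}
\newcommand{\PP}{\mathbb{P}}
\spnewtheorem{convention}{Convention}{\bfseries}{\itshape}
\begin{document}
\title{Completeness Theorems for\\ Probabilistic Modal $\mu$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The probabilistic modal $\mu$-calculi are real-valued fixed-point logics for probabilistic transition systems. We give them sound and complete axiomatizations, with no restriction on the nesting of fixed points. We first prove that, on every Markov process, every fixed point of the standard probabilistic $\mu$-calculus is reached in $\omega^2$ steps, and that this bound is optimal. We deduce that the axioms of modal Riesz spaces, with unfolding axioms and $\omega$-rules, are complete for this logic over Markov processes. We then consider the \L ukasiewicz $\mu$-calculus and systems with nondeterminism. The valid inequalities are those true in all normal Dedekind complete modal Riesz spaces, they are derivable using a rule with $\omega_1$ premises, and every other inequality has a countable countermodel. They form a $\Pi^1_2$-complete set, so recursive $\omega$-rules cannot axiomatize this stronger logic.

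\keywords{Quantitative Modal Logics, Fixed Points, Riesz Spaces, Completeness.}
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen83} owes its place among the logics of transition systems to its metatheory as much as to its expressive power. \textbf{A1)} Its valid formulas follow from a short list of axioms. Kozen proved this using an $\omega$-rule, which treats a least fixed point as the supremum of its finite approximants \cite{Kozen88}, and Walukiewicz proved it for a finitary induction rule \cite{Wal}. \textbf{A2)} The same laws hold in transition systems and in all complete modal algebras. \textbf{A3)} A formula which is not valid fails in a small model.

For probabilistic nondeterministic transition systems (PNTS's) the corresponding logics are real-valued. The standard probabilistic $\mu$-calculus $\qL$ \cite{HK,MM}, and its extension $\qL^\ominus$ used for behavioral metrics \cite{dAMRS}, have non-expansive connectives. The \L ukasiewicz $\mu$-calculus $\Lmu$ \cite{MS17} adds truncated sums and can encode PCTL. Mio \cite{Mio13} related these logics to upper-expectation bisimilarity and isolated their fixed-point free core, the Riesz modal logic. He introduced \emph{modal Riesz spaces} as its algebras, and proved A2 for this core and for finite systems.

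The program of axiomatizing probabilistic logics on this basis has since advanced in several steps. The Riesz modal logic was shown complete for Markov processes, with an infinitary Archimedean rule \cite{FMM}. It was extended with threshold operators \cite{Mio18} and given a structural proof theory \cite{LM}. For general fixed points less is known. Mio and Simpson gave a sound non-well-founded proof system for compositional verification \cite{MS13}, and Larsen, Mardare and Xue axiomatized the alternation-free part of a two-valued calculus \cite{LMX}. The axiomatization of the real-valued calculus is posed as an open problem in \cite[\S 7]{MS17}. Chodil and Ku\v{c}era proved that PCTL satisfiability is $\Sigma^1_1$-hard \cite{CK}, so a solution for $\Lmu$ must be infinitary. This leaves open which infinitary principles are needed, and whether the axioms of \cite{Mio13} account for everything else.

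\paragraph{Contributions.}
We answer these questions. To our knowledge, ours are the first complete axiomatizations of real-valued probabilistic $\mu$-calculi with nested fixed points.

In Section \ref{sec:omega} we prove that on every Markov process, over an arbitrary measurable space, every fixed point of a non-expansive formula is reached in $\omega^2$ steps (Theorem \ref{thm:omega}). In particular all such formulas denote measurable functions. The Boolean prototype of this result is the rank bound for runs of bounded width on infinite words \cite{KV}. Our proof is different: it dominates the increments of the iteration by a summable family of harmonic functions.

In Section \ref{sec:complete} we prove two completeness theorems. Over Markov processes, the non-expansive formulas are axiomatized by a recursive system with $\omega$-rules (Theorem \ref{thm:markov}). For the whole of $\Lmu$, over PNTS's as well as Markov chains, we obtain A1 with a rule having $\omega_1$ premises, A2 for algebras whose modality preserves directed suprema, and A3 with countable models (Theorem \ref{thm:main}). For non-expansive formulas no continuity of the modality is required, and the four axioms of \cite{Mio13} suffice as they stand.

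The proofs have two parts. The first represents a theory on a space of generic points. It follows the use of the Yosida representation in \cite{FMM} and of Baire category in \cite{KLMP}, but has to produce countably additive measures from a modality which is only sublinear. The second turns the resulting model into a countable tree. As in \cite{SE} one must keep track of ordinal approximants. The new difficulty is that a real value may depend on infinitely many approximants, while a discrete distribution can match only finitely many prescribed expectations.

In Section \ref{sec:complexity} we show that the two kinds of rule reflect a real difference. Validity for $\Lmu$ is $\Pi^1_2$-complete, already over Markov chains (Theorem \ref{thm:complexity}). This excludes recursive $\omega$-rules and non-well-founded proofs with a $\Pi^1_1$ correctness condition, neither of which is excluded by the bound of \cite{CK}.

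\section{Modal Riesz Spaces and Probabilistic $\mu$-Calculi}

We refer to \cite{LZ} for Riesz spaces. Lattice operations are written $\sqcup$ and $\sqcap$.

\begin{definition}[\cite{Mio13}]\label{def:mrs}
A \emph{modal Riesz space} is a Riesz space $R$ with a strong unit $1$ and an operation $\Diamond$ such that, for all $f,g\in R$ and all scalars $r\geq0$ and $c$,
\[
\begin{array}{ll}
f\leq g\ \Rightarrow\ \Diamond f\leq\Diamond g,\qquad & \Diamond(f+g)\leq\Diamond f+\Diamond g,\\[2pt]
\Diamond(rf+c1)=r\Diamond f+c\Diamond1,\qquad & (2\Diamond1)\sqcap1=\Diamond1.
\end{array}
\]
It is of \emph{type-MP} if $\Diamond$ is linear.
\end{definition}

The space is \emph{Dedekind complete} if its nonempty bounded subsets have suprema. We call it \emph{normal} if $\Diamond$ preserves the suprema of bounded upward directed sets. Fix a countable set of propositional letters.

\begin{definition}
An \emph{expectation model} is a set $X$ of states, an operation $\Diamond$ making the space $B(X)$ of bounded real functions a modal Riesz space, and a function $X\to[0,1]$ for every letter.
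\end{definition}

At a state $x$ there are two possibilities. Either $\Diamond f(x)=0$ for all $f$, and we call $x$ \emph{terminal}, or $f\mapsto\Diamond f(x)$ is monotone, sublinear and commutes with the addition of constants. The main examples come from a $\sigma$-algebra on $X$ and a set $\alpha(x)$ of probability measures for every state. One takes the upper expectation
\begin{equation}\label{eq:ue}
\Diamond f(x)=\sup_{m\in\alpha(x)}\int^{*}\! f\,dm ,
\end{equation}
where $\int^*$ is the upper integral and $x$ is terminal if $\alpha(x)=\emptyset$. This is a \emph{PNTS} if all sets are measurable and all the measures are discrete. In that case $B(X)$ is normal. A \emph{Markov chain} is a PNTS with $|\alpha(x)|\leq1$ for all $x$. More generally, a \emph{Markov process} is a model of the form (\ref{eq:ue}) in which $|\alpha(x)|\leq 1$, the letters are measurable and $\Diamond$ preserves measurability.

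\begin{definition}
The formulas of $\Lmu$ are given by the grammar
\[
\begin{array}{rcl}
\phi&::=&q\mid p\mid\bar p\mid v\mid\phi\sqcup\phi\mid\phi\sqcap\phi\mid\phi+_q\phi\mid\phi\oplus\phi\mid\phi\otimes\phi\\
&&\mid\Diamond\phi\mid\Box\phi\mid\mu v.\phi\mid\nu v.\phi
\end{array}
\]
where $q\in[0,1]\cap\mathbb Q$, $p$ is a letter and $v$ is a variable. A formula is \emph{non-expansive} if every occurrence of $\oplus$ or $\otimes$ has a constant $q$ as one of its arguments.
\end{definition}

Let $R$ be a Dedekind complete modal Riesz space, such as $B(X)$. Interpret the letters in its unit interval, and let the environment $\rho$ do the same for the variables. The semantics $\sem\phi_\rho$ is defined by
\begin{equation}\label{eq:conn}
\begin{array}{c}
\bar p=1-p,\qquad f+_qg=qf+(1-q)g,\qquad \Box f=1-\Diamond(1-f),\\[2pt]
f\oplus g=(f+g)\sqcap1,\qquad f\otimes g=(f+g-1)\sqcup0,
\end{array}
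\end{equation}
and by the Knaster--Tarski theorem. The \emph{approximants} of $\mu v.\psi$ are $f^0=0$, $f^{\beta+1}=\sem\psi_{\rho[f^\beta/v]}$ and $f^\lambda=\sup_{\beta<\lambda}f^\beta$ at limits. Those of $\nu v.\psi$ are defined dually. Every formula has a De Morgan dual $\phi^d$, with $\sem{\phi^d}_{1-\rho}=1-\sem\phi_\rho$.

In positive normal form, all formulas of the calculi $\qL$ and $\qL^\ominus$ of \cite{Mio13} are non-expansive. The thresholds $\PP_{>0}\phi=\mu v.(v\oplus\phi)$ and $\PP_{=1}\phi=\nu v.(v\otimes\phi)$ are not. In an expectation model they denote the indicator functions of $\phi>0$ and $\phi=1$ \cite{MS17}.

\begin{convention}
We let $\sigma$ range over $\mu,\nu$ and $M$ over $\Diamond,\Box$. Closed formulas may contain letters. Subformula means occurrence of a subformula. The \emph{value} of a subformula of $\phi$ under $\rho$ is its denotation once each bound variable has been given, from the outside in, the denotation of its binder. A subformula $M\chi$ is \emph{modal}.
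\end{convention}

For $\phi=\mu v.\psi$ and a fixed $\rho$ we use the following notation. The vector $V^\beta$ is indexed by the subformulas of $\phi$. Its coordinate $V^\beta_\phi$ is $f^\beta$, and the others are the values of the subformulas of $\psi$ under $\rho[f^\beta/v]$. It increases with $\beta$. For a limit $\lambda$ we put $W^\lambda=\sup_{\beta<\lambda}V^\beta$, so that $W^\lambda_\phi=W^\lambda_\psi=f^\lambda$. The modal coordinates of $V^\beta$ and $W^\lambda$ form vectors $a^\beta$ and $\bar a^\lambda$.

Our first lemma says that all values at a state are determined by the modal ones. The functions in it also depend on the values of the letters, which we suppress.

\begin{lemma}[Locality]\label{lem:local}
For every formula $\phi$ there are monotone functions $H_\chi$, one for each subformula, which are non-expansive for the sup norm if $\phi$ is non-expansive, and which satisfy the following pointwise in every expectation model.
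\begin{enumerate}[(i)]
\item The value of $\chi$ is $H_\chi(\rho,a)$, where $a$ lists the values of the modal subformulas.
\item If $\phi=\mu v.\psi$ then $V^\beta_\chi\leq H_\chi(\rho,a^\beta)$ for all $\beta$.
\item If moreover $\phi$ is non-expansive then $W^\lambda_\chi=H_\chi(\rho,\bar a^\lambda)$ for all limits $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\phi$. For variables and modal formulas $H_\phi$ is a projection, and for the other connectives it is a composition. By duality it remains to treat $\phi=\mu v.\psi$. Let $H'_\chi(r,c,a)$ be the functions for $\psi$, where $c$ is the argument for $v$. Let $H_\phi(r,a)$ be the least fixed point of $H'_\psi(r,\cdot,a)$ on $[0,1]$, and put $H_\chi(r,a)=H'_\chi(r,H_\phi(r,a),a)$. These functions are monotone. In the non-expansive case, if $c$ is a prefixed point for $(r,a)$ and $(r',a')\leq(r,a)+\delta$, then $\min(1,c+\delta)$ is a prefixed point for $(r',a')$. So they are non-expansive.

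Fix $\beta$ and let $g=H_\phi(\rho,a^\beta)$. If $\gamma<\beta$ and $f^\gamma\leq g$ then
\[
f^{\gamma+1}=H'_\psi(\rho,f^\gamma,a^\gamma)\leq H'_\psi(\rho,g,a^\beta)=g .
\]
Hence $f^\beta\leq g$, which gives (ii). If the iteration has stopped at $\beta$, then $f^\beta$ is pointwise a fixed point of $H'_\psi(\rho,\cdot,a^\beta)$. Then $f^\beta=g$, which gives (i).

For (iii), continuity gives $W^\lambda_\chi=H'_\chi(\rho,f^\lambda,\bar a^\lambda)$ for the subformulas $\chi$ of $\psi$. Taking $\chi=\psi$ shows that $f^\lambda$ is a fixed point of $H'_\psi(\rho,\cdot,\bar a^\lambda)$. Hence $W^\lambda_\chi\geq H_\chi(\rho,\bar a^\lambda)$. The converse follows from (ii). \qed
\end{proof}

\section{Fixed Points on Markov Processes}\label{sec:omega}

On a PNTS the iteration of $\mu v.\Box v$ measures the rank of a well-founded tree, and so can have any length. In this section we show that purely probabilistic branching behaves very differently. We first observe that non-expansive formulas tolerate errors bounded by a superharmonic function.

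\begin{lemma}\label{lem:stable}
In an expectation model, let $r\geq0$ be bounded with $\Diamond r\leq r$, and let $\phi$ be non-expansive. If $\rho_1\leq\rho_2+r$ then $\sem\phi_{\rho_1}\leq\sem\phi_{\rho_2}+r$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. The propositional cases are immediate. If $f\leq g+r$, subadditivity gives $\Diamond f\leq\Diamond g+r$ and $\Diamond(1-g)\leq\Diamond(1-f)+r$, which settles both modalities. For $\mu v.\psi$, the function $(\sem\phi_{\rho_2}+r)\sqcap1$ is a prefixed point under $\rho_1$. For $\nu v.\psi$, the function $(\sem\phi_{\rho_1}-r)\sqcup0$ is a postfixed point under $\rho_2$. \qed
\end{proof}

\begin{theorem}\label{thm:omega}
In a Markov process, let $\phi$ be non-expansive and let $\rho$ be measurable. Then $\sem\phi_\rho$ is measurable. If $\phi=\sigma v.\psi$, then its approximants are measurable and $\sem\phi_\rho$ is the approximant of index $\omega^2$.
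\end{theorem}
\begin{proof}
We use induction on the size of $\phi$. By duality the only case to consider is $\phi=\mu v.\psi$. By induction $V^\beta$ is measurable for all countable $\beta$. On measurable functions $\Diamond$ is linear and satisfies monotone convergence, and $\Box f=\Diamond f+1-\Diamond1$. Therefore $W^{\omega k}_{M\chi}=MW^{\omega k}_\chi$ for every modal subformula and every $k\geq1$. Put
\[
D_k=\max_\chi\,\big(W^{\omega(k+1)}_\chi-W^{\omega k}_\chi\big).
\]
In the modal coordinate $M\chi$ this difference equals $\Diamond(W^{\omega(k+1)}_\chi-W^{\omega k}_\chi)$, which is at most $\Diamond D_k$. By Lemma \ref{lem:local}(iii), every coordinate is a non-expansive function of the modal ones. Hence
\[
0\leq D_k\leq\Diamond D_k .
\]
It follows that $\Diamond^nD_k$ increases with $n$ to a function $h_k\geq D_k$ with $\Diamond h_k=h_k$.

Let $N$ be the number of subformulas. Each coordinate increases within $[0,1]$, so $\sum_kD_k\leq N$. By linearity $\sum_k\Diamond^nD_k\leq N$ for every $n$, and so $\sum_kh_k\leq N$. The tails $r_k=\sum_{j\geq k}h_j$ are therefore bounded, satisfy $\Diamond r_k=r_k$, and decrease pointwise to $0$. Moreover
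\[
f^{\omega^2}-f^{\omega k}=\sum_{j\geq k}\big(f^{\omega(j+1)}-f^{\omega j}\big)\leq r_k .
\]
Lemma \ref{lem:stable}, applied to $\psi$, gives $f^{\omega^2+1}\leq f^{\omega k+1}+r_k\leq f^{\omega^2}+r_k$. Letting $k\to\infty$ shows that $f^{\omega^2}$ is a fixed point. \qed
\end{proof}

\begin{example}
The bound is optimal. Take the chain $0\to1\to2\to\cdots$, let $p$ be $0$ at the squares and $1$ elsewhere, and consider
\[
\mu v.\ (p\sqcap\Diamond v)\sqcup\big(\bar p\sqcap(1+_{1/2}\nu w.(v\sqcap\Diamond w))\big).
\]
The inner fixed point is the infimum of $v$ over the future. Starting from a constant $c$, the $n$-th iterate is $(1+c)/2$ at the states less than $n$ steps before a square, and $c$ elsewhere, because the gaps between squares are unbounded. Hence $f^{\omega k}=1-2^{-k}$, while the least fixed point is $1$.
\end{example}

\section{Proof Systems and Completeness}\label{sec:complete}

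Fix a limit ordinal $\Lambda$. We \emph{extend} the formulas by one formation rule: if $\sigma v.\phi$ is a closed extended formula and $\beta<\Lambda$, then so is $\sigma^\beta v.\phi$. It denotes the approximant of index $\beta$. We let $\sigma^\Lambda v.\phi$ stand for $\sigma v.\phi$.

The \emph{atoms} are $1$, the letters and the closed expressions $\sigma^\beta v.\phi$ with $\beta\leq\Lambda$. \emph{Terms} are built from atoms using $+$, rational scalars, $\sqcup$ and $\Diamond$. Every closed extended formula is read as a term by means of (\ref{eq:conn}). \emph{Contexts} are given by $C::=[\cdot]\mid s+C\mid nC\mid\Diamond C$, where $s$ is a term and $n\geq1$ is an integer. The use of such contexts in infinitary modal rules is due to Goldblatt \cite{Gold}.

\begin{definition}
The \emph{full system} of length $\Lambda$ derives inequalities between terms from the following.
\begin{description}
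\item[(Riesz)] The axioms and rules of rational Riesz spaces, the axioms of Definition \ref{def:mrs} with rational scalars, and $0\leq s\leq1$ for atoms $s$.
\item[(Unfold)] $\mu^0v.\phi=0$, \ $\nu^0v.\phi=1$, \ $\sigma^{\beta+1}v.\phi=\phi[\sigma^\beta v.\phi/v]$, \ $\sigma v.\phi=\phi[\sigma v.\phi/v]$.
\item[(Order)] $\mu^\beta v.\phi\leq\mu^\gamma v.\phi$ and $\nu^\gamma v.\phi\leq\nu^\beta v.\phi$, for $\beta<\gamma\leq\Lambda$.
\item[(Arch)] From $s\leq t+\frac1n$ for all $n\geq 1$, infer $s\leq t$.
\item[(Lim)] For every limit $\lambda\leq\Lambda$, the rules
\[
\frac{C[\mu^\beta v.\phi]\leq t\ \ (\beta<\lambda)}{C[\mu^\lambda v.\phi]\leq t}
\qquad\qquad
\frac{C[-\nu^\beta v.\phi]\leq t\ \ (\beta<\lambda)}{C[-\nu^\lambda v.\phi]\leq t}.
\]
\end{description}
The \emph{basic system} uses only non-expansive formulas and only the context $[\cdot]$. The \emph{MP version} of either system adds the linearity of $\Diamond$. A \emph{theory} of a system is a set of inequalities which contains its axioms and is closed under its rules.
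\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
Let $R$ be a Dedekind complete modal Riesz space with an interpretation of the letters. Suppose that the iterations of all the fixed-point formulas of the system have stopped by stage $\Lambda$. Then the inequalities true in $R$ form a basic theory. If $R$ is normal, the same holds for the full system.
\end{lemma}
\begin{proof}
The axioms are immediate, and (Arch) holds because Dedekind complete spaces are Archimedean. The rule (Lim) in the context $[\cdot]$ restates the definition of the approximants. If $R$ is normal, every context preserves directed suprema. \qed
\end{proof}

\subsection{A Representation Theorem}

A sublinear functional is the upper envelope of the linear functionals which it dominates. The next lemma shows that these can be required to preserve countably many suprema. By a \emph{chain} we mean a countable increasing family $(e_\beta)$ together with an upper bound $e$.

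\begin{lemma}\label{lem:slices}
Let $K$ be a compact metric space and $A$ a dense rational subspace of $C(K)$ containing $1$. Let $P:A\to\mathbb R$ be monotone and sublinear over $\mathbb Q$, with $P(b+q)=P(b)+q$ for $q\in\mathbb Q$. Suppose we are given countably many chains in $A$, each satisfying
\begin{equation}\label{eq:cont}
P(b+ne)=\sup_\beta P(b+ne_\beta)\qquad(b\in A,\ n\geq1).
\end{equation}
Let $G$ be the Borel set of points at which $e=\sup_\beta e_\beta$ for all these chains. Then, for every $b\in A$, $P(b)$ is the supremum of $\int b\,dm$ over the Borel probability measures $m$ which satisfy $m(G)=1$ and are dominated by $P$ on $A$.
\end{lemma}
\begin{proof}
The functional $P$ is $1$-Lipschitz, so it extends to a monotone sublinear functional on $C(K)$. By the Hahn--Banach and Riesz theorems, the set $S$ of probability measures dominated by $P$ is weak$^*$ compact, and $P(b)=\max_{m\in S}\int b\,dm$.

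Fix $b\in A$ and $r<P(b)$. Enumerate all pairs consisting of a chain and an integer $n\geq1$. Put $b_0=b$. Given $b_i$ with $P(b_i)>r$, take the $i$-th pair and use (\ref{eq:cont}) to choose $\beta$ such that
\[
b_{i+1}=b_i-n(e-e_\beta)\quad\text{satisfies}\quad P(b_{i+1})>r .
\]
The $b_i$ decrease, so the nonempty compact sets $\{m\in S:\int b_i\,dm\geq r\}$ are nested. Let $m$ belong to all of them. Then $\int b\,dm\geq r$, and step $i$ gives $\int(e-e_\beta)\,dm\leq(P(b)-r)/n$. Every chain occurs with every $n$. Hence the nonnegative function $e-\sup_\beta e_\beta$ has integral $0$, and $m(G)=1$. \qed
\end{proof}

\begin{definition}\label{def:regular}
A model of the form (\ref{eq:ue}) is \emph{regular} if there are a countable limit ordinal $\kappa$ and a set $\mathcal F$ of measurable functions with the following property. Under every $\mathcal F$-valued environment, all formulas and all their approximants up to $\kappa$ denote elements of $\mathcal F$, and all iterations have stopped by stage $\kappa$.
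\end{definition}

\begin{proposition}\label{prop:rep}
Let $\Theta$ be a theory of any length, and let $\phi\leq\psi$ be an inequality between closed formulas of its system which is not in $\Theta$. Then $\phi\leq\psi$ fails in an expectation model. If $\Theta$ is a basic MP theory, the model is of type-MP. If $\Theta$ is full, the model is regular, and $|\alpha(x)|\leq1$ for all $x$ in the MP version.
\end{proposition}
\begin{proof}
\emph{Reduction to countable length.} By closing off in $\omega$ steps, choose a countable set $O\subseteq\Lambda$ with the following properties. It contains $0$ and is closed under successors and immediate predecessors. Whenever the conclusion of an instance of (Lim) has its indices in $O\cup\{\Lambda\}$ and is not in $\Theta$, some premise with $\beta\in O$ is not in $\Theta$. The order type $\kappa$ of $O$ is a limit ordinal, and the isomorphism $O\cong\kappa$ preserves zero, successors and limits. Restricting to $O$ and renaming the indices, we may assume that $\Theta$ has countable length $\kappa$.

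\emph{The states.} The terms modulo equality in $\Theta$ form a countable rational Riesz space $A$ with a monotone operation $\Diamond$. The element $1$ is a strong unit, and $A$ is Archimedean by (Arch). By Yosida's theorem (see \cite{LZ}, and \cite{Goodearl} for ordered groups), $A$ is a dense Riesz subspace of $C(K)$, where $K$ is the compact metrizable space of its unital homomorphisms to $\mathbb R$.

Every instance of (Lim) gives a chain in $A$, namely $e_\beta=C[\mu^\beta v.\chi]$ with $e=C[\mu^\lambda v.\chi]$, or its analogue for $-\nu$. Let $G\subseteq K$ be defined from these chains as in Lemma \ref{lem:slices}. The functional $P(b)=\max_Kb$ satisfies (\ref{eq:cont}): if $b+ne_\beta\leq q$ for all $\beta$, then (Lim) with $t=(q-b)/n$ gives $b+ne\leq q$. The lemma yields $\sup_Gb=\max_Kb$. So restriction to $G$ is an order embedding of $A$ in $B(G)$. In particular $\phi>\psi$ at some point of $G$.

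\emph{The modality.} We extend $\Diamond$ from $A$ to $B(G)$. By the fourth axiom, $\Diamond1$ takes only the values $0$ and $1$. Where it is $0$, all $\Diamond b$ vanish, and we declare the state terminal. At any other $x\in G$ put $P_x(b)=(\Diamond b)(x)$.

If $\Theta$ is basic, define $\Diamond f(x)=\inf\{P_x(b):b\in A,\ b\geq f\text{ on }G\}$. This extends $P_x$ and satisfies the axioms for rational scalars. Being $1$-Lipschitz, it satisfies them for real scalars. In the MP version, replace it by a linear functional below it. This is positive, and it still extends $P_x$ because $P_x$ is linear.

If $\Theta$ is full, the chains are closed under the map $e\mapsto\Diamond(b+ne)$. Since $x\in G$, the functional $P_x$ satisfies (\ref{eq:cont}). Let $\alpha(x)$ be the set of Borel probability measures on $G$ dominated by $P_x$. By Lemma \ref{lem:slices}, formula (\ref{eq:ue}) extends $P_x$. If $P_x$ is linear, these measures all agree on $A$, so there is only one.

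\emph{The formulas.} Interpret each letter by its class in $A$. We claim that, for every formula $\chi$ of the system and all closed extended formulas $\vec\theta$ substituted for its free variables, the element $\chi[\vec\theta]$ of $A$ coincides on $G$ with $\sem\chi_{\vec\theta}$. We use induction on $\chi$. Only fixed points need an argument, so let $\chi=\mu v.\xi$. By induction on $\beta\leq\kappa$, the element $\mu^\beta v.\xi[\vec\theta]$ is the approximant of index $\beta$. Here we use (Unfold) and the hypothesis on $\xi$ at successors, and the definition of $G$ at limits. For $\beta=\kappa$ it is a fixed point by (Unfold), and so it is the least one. The case of $\nu$ is dual.

Thus $\phi\leq\psi$ fails in $G$. In the full case the same argument shows that $G$ is regular, with $\mathcal F$ the set of functions given by closed extended formulas. \qed
\end{proof}

\subsection{Countable Models}

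We now replace the models just constructed by ordinary PNTS's. We use Richter's theorem \cite{Richter}: given a probability measure and finitely many bounded measurable functions, some finitely supported distribution gives these functions the same expectations.

\begin{proposition}\label{prop:tree}
Let $X$ be an expectation model, $x_0\in X$, and $\Gamma$ a finite set of closed formulas. Suppose that
\begin{enumerate}[(a)]
\item $\varepsilon>0$ and the formulas in $\Gamma$ are non-expansive, or
\item $\varepsilon=0$ and $X$ is regular.
\end{enumerate}
Then there is a countable PNTS $T$ with finitely supported distributions, and a state $t_0$, such that $|\sem\phi(t_0)-\sem\phi(x_0)|\leq\varepsilon$ for all $\phi\in\Gamma$. If $X$ is of type-MP in case (a), or $|\alpha(x)|\leq1$ for all $x$ in case (b), then $T$ is a Markov chain.
\end{proposition}
\begin{proof}
We build a tree $T$ from its root $t_0$, together with a map $\pi:T\to X$ such that $\pi t_0=x_0$. The letters are pulled back along $\pi$. Let $|t|$ be the depth of $t$, and put $e(t)=2^{-|t|}\varepsilon$. For functions $g$ on $T$ and $f$ on $X$, write
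\[
g\succeq f\text{ at }t\qquad\text{if}\qquad g(t)\geq f(\pi t)-e(t).
\]
\emph{Below $t$} means at $t$ and at all its descendants. In case (b), let $\kappa$ be as in Definition \ref{def:regular}. In case (a), let $\kappa$ be a limit ordinal by which all iterations in $X$ have stopped.

\emph{Transitions.} Each node $t$ will \emph{record} finitely many functions $f:X\to[0,1]$, measurable in case (b). Let $F$ consist of these, their complements $1-f$ and the constant $1$, and let $x=\pi t$. If $x$ is terminal then so is $t$. Otherwise we choose countably many finitely supported distributions $d$ on $X$ such that
\[
\big|\sup_dE_d(f)-\Diamond f(x)\big|\leq e(t)/2\qquad(f\in F).
\]
In case (b), take countably many measures in $\alpha(x)$ which realize the suprema (\ref{eq:ue}) for $F$, and apply Richter's theorem to each. In case (a), partition $X$ into finitely many cells on which every member of $F$ varies by at most $e(t)/2$. For each $f\in F$, the Hahn--Banach theorem gives a linear functional $L\leq\Diamond(\cdot)(x)$ with $L(f)=\Diamond f(x)$. It is positive and $L(1)=1$. Put mass $L(1_Z)$ on one point of each cell $Z$.

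Every $d$ becomes a transition of $t$, with a fresh child for each point of its support. Under the additional hypotheses of the proposition, a single $d$ suffices. The children have error $e(t)/2$, so for every recorded $f$ and every $\eta\geq0$,
\begin{equation}\label{eq:step}
g\succeq f-\eta\text{ at all children of }t\quad\Longrightarrow\quad Mg\succeq Mf-\eta\text{ at }t .
\end{equation}

\emph{Claims.} A \emph{claim} is a triple $(\phi,\rho,\beta)$, where $\rho$ is an environment on $X$ and $\beta\leq\kappa$. We require $\beta=\kappa$ unless $\phi$ starts with $\mu$. Its \emph{target} $V$ is the vector $V^\beta$ if $\phi$ starts with $\mu$, and the vector of values of the subformulas otherwise. For $\beta=\kappa$ the two descriptions agree. At a node $t$, a claim \emph{calls} other claims and records functions as follows.
\begin{enumerate}
\item If $\phi$ starts with a binary connective or a modality, it calls $(\chi,\rho,\kappa)$ for each argument $\chi$. If $\phi=M\chi$, it records $\sem\chi_\rho$.
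\item If $\phi=\sigma v.\psi$, it calls $(\psi,\rho[V_\phi/v],\kappa)$.
\item If $\phi=\mu v.\psi$ and $\beta=\gamma+1$, it also calls $(\phi,\rho,\gamma)$.
\item If $\phi=\mu v.\psi$ and $\beta=\lambda$ is a limit, it also calls $(\phi,\rho,\beta_t)$, for an ordinal $\beta_t<\lambda$ chosen below, and it records all the coordinates of $W^\lambda$.
\end{enumerate}
The \emph{active} claims at $t$ are obtained by closing under calls the claims active at the parent. At the root we start from $(\phi,\emptyset,\kappa)$ and $(\phi^d,\emptyset,\kappa)$, for $\phi\in\Gamma$. A claim makes at most two calls, and these decrease the pair (size of $\phi$, $\beta$) lexicographically. By K\"onig's lemma, finitely many claims are active at each node. The node records what they record. In case (b) all environments are $\mathcal F$-valued and $\kappa$ is countable, so the recorded functions are measurable.

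It remains to choose $\beta_t$ in clause 4. Such a claim carries a sequence of \emph{tolerances} $0<\delta_t(k)\leq2^{-k}$, for $k\geq 0$. They are handed down by the parent if the claim was active there, and equal $2^{-k}$ otherwise. Let $x=\pi t$. Call a modal coordinate $i$ \emph{attained} if $a_i^\gamma(x)=\bar a^\lambda_i(x)$ for some $\gamma<\lambda$. For every $k$ choose $\gamma_{t,k}<\lambda$ such that, in all coordinates,
\begin{equation}\label{eq:gamma}
V^{\gamma_{t,k}}(x)\geq W^\lambda(x)-\delta_t(k).
\end{equation}
Choose $\beta_t<\lambda$ so large that $\beta_t\geq\gamma_{t,|t|}$ and $a_i^{\beta_t}(x)=\bar a_i^\lambda(x)$ for all attained $i$. The $k$-th tolerance of the children is the least of $2^{-k}$ and the positive numbers
\begin{equation}\label{eq:tol}
\bar a_i^\lambda(x)-a_i^{\gamma_{t,k}}(x),\qquad i\text{ not attained}.
\end{equation}
This completes the construction.

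\emph{Verification.} Let $(\phi,\rho,\beta)$ be active at $t$. Let $\rho'$ be an environment on $T$ such that $\rho'(w)\succeq\rho(w)$ below $t$ for every free variable $w$. Let $U_\chi$ be the value in $T$, under $\rho'$, of the subformula $\chi$ of $\phi$. We prove that
\[
U_\chi\succeq V_\chi\text{ below }t,\text{ for all }\chi,
\]
by induction on the lexicographic order. Applied to the initial claims, this gives the proposition.

Constants, letters and variables are immediate. In clause 1, the called claims cover the proper subformulas. For $\phi$ itself, use (\ref{eq:step}) if it is modal. Otherwise use monotonicity and, in case (a), non-expansiveness.

For $\phi=\sigma v.\psi$ it suffices to prove $U_\phi\succeq V_\phi$ below $t$. Indeed the claim called in clause 2, applied to $\rho'[U_\phi/v]$, then covers the other subformulas.

Let $\sigma=\nu$. Define $g(s)=\max(0,V_\phi(\pi s)-e(s))$ below $t$, and $g=0$ elsewhere. The claim called in clause 2, applied to $\rho'[g/v]$, gives $\sem\psi_{\rho'[g/v]}\geq g$. Hence $U_\phi\geq g$.

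Let $\sigma=\mu$. The case $\beta=0$ is trivial. If $\beta=\gamma+1$, clause 3 gives $U_\phi=U_\psi\succeq V^\gamma_\psi=f^{\beta}$. Finally let $\beta=\lambda$ be a limit. By clause 4 and induction,
\begin{equation}\label{eq:betas}
U\succeq V^{\beta_s}\text{ at }s,\quad\text{for every node $s$ below }t.
\end{equation}
Fix $k$. We show by downward induction on the depth that
\begin{equation}\label{eq:goal}
U\succeq W^\lambda-\delta_s(k)\text{ at }s,\quad\text{for every $s$ below $t$ with }|s|\leq k .
\end{equation}
For $|s|=k$ this follows from (\ref{eq:betas}) and (\ref{eq:gamma}), since $\beta_s\geq\gamma_{s,k}$. Let $|s|<k$, put $\gamma=\gamma_{s,k}$, and let $\eta$ be the $k$-th tolerance of the children of $s$. Consider a modal coordinate $i$, say $M\chi$.
\begin{itemize}
\item If $i$ is attained at $s$, then (\ref{eq:betas}) gives $U_i\succeq\bar a_i^\lambda\geq a_i^\gamma$ at $s$.
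\item Otherwise, apply (\ref{eq:step}) to the recorded function $W^\lambda_\chi$, using (\ref{eq:goal}) at the children. At $s$ this gives
$U_i\succeq MW^\lambda_\chi-\eta\geq\bar a^\lambda_i-\eta\geq a_i^\gamma$,
by monotonicity of $M$ and by (\ref{eq:tol}).
\end{itemize}
Now apply Lemma \ref{lem:local}(i) in $T$ and Lemma \ref{lem:local}(ii) in $X$. The functions $H_\chi$ are monotone, and non-expansive in case (a). So at $s$ we have
\[
U_\chi\succeq H_\chi(\rho,a^\gamma)\geq V^\gamma_\chi\geq W^\lambda_\chi-\delta_s(k)
\]
for all $\chi$. This proves (\ref{eq:goal}). Letting $k\to\infty$ gives $U_\phi\succeq W^\lambda_\phi=f^\lambda$ below $t$. \qed
\end{proof}

\subsection{The Completeness Theorems}

Call a PNTS \emph{small} if it has countably many states and transitions, and its distributions are finitely supported.

\begin{corollary}\label{cor:key}
Let $\phi\leq\psi$ be an inequality between closed formulas which holds in all small PNTS's. Then it belongs to every full theory and, if $\phi$ and $\psi$ are non-expansive, to every basic theory. The same is true for small Markov chains and MP theories.
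\end{corollary}
\begin{proof}
If it is not in the theory, Proposition \ref{prop:rep} gives a state at which $\phi>\psi$. Apply Proposition \ref{prop:tree} to $\{\phi,\psi\}$. For a full theory use case (b). For a basic theory use case (a), with $\varepsilon$ less than half the difference. \qed
\end{proof}

\begin{theorem}\label{thm:markov}
For closed non-expansive formulas $\phi$ and $\psi$, the following are equivalent.
\begin{enumerate}
\item $\phi\leq\psi$ holds in all Markov processes.
\item $\phi\leq\psi$ holds in all small Markov chains.
\item $\phi\leq\psi$ is derivable in the basic MP system of length $\omega^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 1 implies 2, and 2 implies 3 by Corollary \ref{cor:key}. Fix a Markov process. Apply Theorem \ref{thm:omega} by induction on the formation of extended formulas, treating the expressions $\sigma^\beta v.\chi$ as letters. It shows that every term is measurable and that every iteration has stopped by stage $\omega^2$. So the linearity axiom is true, and Lemma \ref{lem:sound} shows that 3 implies 1. \qed
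\end{proof}

The indices in this system are pairs of natural numbers, its axioms and rules are recursive, and every rule has countably many premises.

\begin{remark}\label{rem:pfa}
Some infinitary rule is needed, by the usual encoding of probabilistic automata. Take an automaton with stochastic matrices $A$ and $B$. Let $c_s=1$ if the state $s$ is accepting, and $c_s=\frac12$ otherwise. The least solution of
\[
v_s=\tfrac12\sqcup(p\sqcap c_s)\sqcup\Big(\bar p\sqcap p'\sqcap\sum_tA_{st}\Diamond v_t\Big)\sqcup\Big(\bar p\sqcap\bar p'\sqcap\sum_tB_{st}\Diamond v_t\Big)
\]
is given by non-expansive formulas, by Beki\'c's lemma. At each state of a Markov chain at most one of the three guards exceeds $\frac12$, so the chain spells out a random word. Then $2v_s-1$ is at most the expected acceptance probability from $s$, with equality when the chain is a single word with Boolean letters. So $v_s\leq\frac34$ is valid exactly if no word is accepted with probability above $\frac12$. This property is co-r.e.\ and undecidable \cite{Paz}, hence not r.e.
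\end{remark}

\begin{theorem}\label{thm:main}
For closed formulas $\phi$ and $\psi$ of $\Lmu$, the following are equivalent.
\begin{enumerate}
\item $\phi\leq\psi$ holds in all PNTS's.
\item $\phi\leq\psi$ holds in all small PNTS's.
\item $\phi\leq\psi$ holds in all normal Dedekind complete modal Riesz spaces, for all interpretations of the letters.
\item $\phi\leq\psi$ is derivable in the full system of length $\omega_1$.
\end{enumerate}
If $\phi$ and $\psi$ are non-expansive, one may omit normality in 3 and use the basic system in 4. All of this remains true for Markov chains, spaces of type-MP and the MP systems.
\end{theorem}
\begin{proof}
Clearly 3 implies 1 and 1 implies 2. Assume 2. The derivable inequalities form a theory, so 4 follows from Corollary \ref{cor:key}. For a space $R$ as in 3, choose a limit ordinal $\Lambda$ of cardinality greater than that of $R$. By Lemma \ref{lem:sound}, the inequalities true in $R$ form a theory of length $\Lambda$. So 3 follows from Corollary \ref{cor:key} as well. In a countable PNTS every monotone iteration stops at a countable stage. Hence 4 implies 2, by Lemma \ref{lem:sound}. The variants have the same proof. \qed
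\end{proof}

\begin{example}
Normality cannot be omitted for $\Lmu$. The inequality $\Diamond\PP_{>0}p\leq\PP_{>0}\Diamond p$ holds in every PNTS. It fails on $B(\mathbb N)$ if $p(n)=1/(n+1)$ and $\Diamond f$ is the limit of $f$ along a free ultrafilter. By Theorem \ref{thm:main}, no inequality between non-expansive formulas separates finitely additive from countably additive probability in this way.
\end{example}

\section{The Complexity of the \L ukasiewicz $\mu$-Calculus}\label{sec:complexity}

One might hope to improve Theorem \ref{thm:main} to a system like that of Theorem \ref{thm:markov}. We show that this is impossible. The proof simulates a machine in a Markov chain, and must prevent the chain from replacing a register value by a random value with the same mean. Chodil and Ku\v{c}era \cite{CK} meet the same problem by encoding counter values as vertices of a convex set. We use a parabola for this purpose.

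\begin{theorem}\label{thm:complexity}
The set of inequalities between closed $\Lmu$ formulas which hold in all PNTS's is $\Pi^1_2$-complete. The same is true for Markov chains.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, an invalid inequality fails in a small model. There one can choose a countable $\kappa$ by which the iterations of all extended formulas with indices below $\kappa$ have stopped. So failure is witnessed by a small model, a code for $\kappa$, and a table of values for the closed extended formulas. The table must obey (Unfold) and the equations for the connectives and for limit stages. As in Proposition \ref{prop:rep}, these conditions force it to be the true semantics. All conditions are arithmetical, except that the code must be a well-order. Hence failure is $\Sigma^1_2$.

For the lower bound let $S\subseteq\mathbb N$ be $\Sigma^1_2$. By the Kleene--Brouwer normal form \cite{Rogers}, there are linear orders $L_n^\xi$ on $\mathbb N$, computable uniformly from $n$ and $\xi\in2^{\mathbb N}$, such that $n\in S$ if and only if some $L_n^\xi$ is a well-order. Placing one element at a time, we can compute pairwise disjoint intervals $[a,b]\subseteq(0,\frac12)$, with dyadic endpoints $a<b$, which are ordered like $L_n^\xi$.

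\emph{The machine.} We use machines with finitely many locations and registers $r_i\in[0,1]$, initially $1$. At each location every register is updated by a rational affine assignment $r_i:=cr_j+c'$. The locations allowed next depend on the current one and on comparisons of registers with rational constants. Such a machine can store a counter $k$ as $2^{-k}$, and can write any dyadic number into a register. So there is one, computable from $n$, which guesses the bits of $\xi$, is otherwise deterministic, and outputs each interval of $L_n^\xi$ infinitely often. To output $[a,b]$ means to visit a location $o$ with $r_1=a$ and $r_2=b$. We add an idle location, which loops without changing the registers.

\emph{The formula.} We use a letter for each location, a letter $d$, and letters $r_i,z_i$ for each register. Put
\[
\Diamond_0\phi=\Diamond(\phi\sqcap d)\oplus\Diamond(\phi\sqcap d),\qquad
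\Diamond_1\phi=\Diamond(\phi\sqcap\bar d)\oplus\Diamond(\phi\sqcap\bar d).
\]
Using duals, convex combinations and thresholds, any Boolean combination of rational linear inequalities between closed formulas can be written as a $\{0,1\}$-valued formula. Let $\theta$ be such a formula stating the following.
\begin{enumerate}
\item The letter $d$ and the location letters are $0$ or $1$, exactly one location letter is $1$, and $\Diamond d=\Diamond\bar d=\frac12$.
\item The disjunction of the locations allowed next has $\Diamond_0$-value $1$. For each assignment $r_i:=cr_j+c'$ of the current location,
\begin{equation}\label{eq:moments}
\Diamond_0r_i=cr_j+c',\qquad\Diamond_0z_i=c^2z_j+2cc'r_j+c'^2 .
\end{equation}
\item For each $i$, the equations (\ref{eq:moments}) hold with $\Diamond_1$ in place of $\Diamond_0$, with $j=i$ and $c=2$, and with $c'=0$ if $r_i\leq\frac12$ and $c'=-1$ otherwise.
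\end{enumerate}
Let $\iota$ state that the location is initial and that all $r_i$ and $z_i$ equal $1$. Define
\[
\begin{array}{rcl}
\mathit{cap}(v)&=&\bar o\sqcup\PP_{>0}(v\otimes\bar r_1)\sqcup r_2,\\[2pt]
\Omega&=&\mu v.\nu w.\big(\mathit{cap}(v)\sqcap\Diamond_0w\big),\\[2pt]
\Phi_n&=&\iota\sqcap\nu v.(\theta\sqcap\PP_{=1}\Box v)\sqcap\PP_{=1}\Omega .
\end{array}
\]
The middle conjunct of $\Phi_n$ says that $\theta$ holds at all reachable states. At such states, $\mathit{cap}(v)$ equals $r_2$ if the location is $o$ and $v\leq r_1$, and equals $1$ otherwise. We show that $n\in S$ if and only if $\Phi_n$ equals $1$ at some state of a Markov chain.

\emph{From a well-order to a model.} Let $L_n^\xi$ be a well-order. As states take the configurations of the machine, together with a position in $\xi$ and a value for $d$, and put $z_i=r_i^2$. With probability $\frac12$ the chain makes a step of the machine, guessing according to $\xi$, and sets $d=1$. With probability $\frac12$ it doubles the registers as in condition 3, moves to the idle location and sets $d=0$. Then $\theta$ holds at all reachable states.

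Let $x_0,x_1,\dots$ be the run of the machine, and let $u=\sem\Omega$. Then $u(x_t)=\inf_{s\geq t}\mathit{cap}(u)(x_s)$. Suppose that some interval $[a,b]$ is output at a time $t$ with $u(x_t)\leq a$, and take the leftmost such interval. All the values of $\mathit{cap}(u)$ along the run are then at least $b$. So $u(x_t)\geq b>a$, a contradiction. Hence all these values are $1$, and $\Phi_n$ equals $1$ at $x_0$.

\emph{From a model to a well-order.} Let $\Phi_n$ equal $1$ at a state $x_0$ of a Markov chain. At reachable states, $\Diamond_0$ and $\Diamond_1$ are the conditional expectations given $d=1$ and $d=0$. Put $\Delta_i=z_i-r_i^2$. The equations (\ref{eq:moments}) give
\[
\Diamond_0\Delta_i=c^2\Delta_j-\mathrm{Var}_0(r_i),\qquad\Diamond_1\Delta_i=4\Delta_i-\mathrm{Var}_1(r_i),
\]
where the variances are those of the conditional distributions. By the second equation, the infimum $\delta$ of $\Delta_i$ over the reachable states satisfies $\delta\leq4\delta$. So $\delta\geq0$. Now suppose that all $\Delta_j$ vanish at some reachable state. The first equation forces both $\Diamond_0\Delta_i$ and $\mathrm{Var}_0(r_i)$ to vanish there. So at all its $\Diamond_0$-successors the $\Delta_i$ vanish and the registers have exactly the updated values. Therefore every path of $\Diamond_0$-transitions from $x_0$ is a run of the machine.

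Let $Y$ be the set of states on these paths, regarded as a Markov chain under $\Diamond_0$. Assume that $n\notin S$. On every infinite path in $Y$, the intervals output infinitely often then contain an infinite descending sequence. Let $\ell\leq\frac12$ be the infimum of the left endpoints of intervals belonging to such sequences. As a function of the path, $\ell$ is invariant under shifts. The sets $\{\ell<q\}$ are analytic, so $\ell$ is universally measurable \cite{Kechris}. Put $h(x)=E_x(\ell)$ on $Y$, and $h=1$ elsewhere. Along a random path in $Y$, the process $h(x_t)$ is a martingale, and it converges almost surely to $\ell$ by L\'evy's zero-one law.

Fix $\varepsilon>0$. On every path, some interval with $\ell<a<b<\ell+\varepsilon$ is output infinitely often. So, from any $x\in Y$, the first time $\tau$ at which
\[
\mathit{cap}(h)(x_\tau)\leq h(x_\tau)+2\varepsilon
\]
is almost surely finite. Let $g$ be the denotation of $\nu w.(\mathit{cap}(h)\sqcap\Diamond_0w)$. Then $g\leq\mathit{cap}(h)$ and $g\leq\Diamond_0g$. By optional stopping,
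\[
g(x)\leq E_x\,g(x_\tau)\leq E_x\,h(x_\tau)+2\varepsilon=h(x)+2\varepsilon .
\]
Hence $g\leq h$, and $h$ is a prefixed point for the outer variable of $\Omega$. So $\sem\Omega(x_0)\leq h(x_0)\leq\frac12$, a contradiction. We have shown that $\Phi_n\leq0$ holds in all Markov chains if and only if $n\notin S$.

\emph{Adding nondeterminism.} Obtain $\Phi_n'$ by replacing every $\Diamond\chi$ in $\Phi_n$ with $\Diamond1\sqcap\Box\chi$. This changes nothing on Markov chains. In a PNTS, keeping just one distribution at each non-terminal state preserves $\Diamond1$ and can only increase $\Box$. So it can only increase $\Phi'_n$. Hence $\Phi_n'\leq0$ holds in all PNTS's if and only if $\Phi_n\leq0$ holds in all Markov chains. \qed
\end{proof}

\begin{corollary}
No proof system whose set of theorems is $\Sigma^1_2$ is sound and complete for $\Lmu$, over PNTS's or over Markov chains. This covers every system whose proofs are countable trees, well-founded or not, subject to a $\Pi^1_1$ correctness condition. In particular, $\omega_1$ cannot be replaced by a recursive ordinal in the full system of Theorem \ref{thm:main}.
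\end{corollary}

\section{Generalization to Products and Open Problems}

The remaining calculus of \cite{Mio13}, $\qL^\odot$, has the product $fg$ as a connective. The equivalence in Theorem \ref{thm:main} extends to $\Lmu$ with the product and its dual $f+g-fg$. Dedekind complete spaces with a strong unit have the form $C(K)$, and so carry a product. In the full system one adds a bilinear operation on terms, with unit $1$, such that products of positive terms are positive. If $|t|\leq n$, then $|st-qt|\leq n|s-q|$ is derivable for every rational $q$. It follows that the points of $K$ in Proposition \ref{prop:rep} are multiplicative. The rest of the proof uses only that the connectives are monotone and act pointwise.

Two questions about non-expansive formulas remain open. Over Markov processes, validity is $\Pi^1_1$ by Theorem \ref{thm:markov} and not r.e.\ by Remark \ref{rem:pfa}, but we have not determined its exact degree. Over PNTS's, the basic system of length $\omega_1$ is sound and complete, and we do not know whether a recursive length would suffice.

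\end{document}
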